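\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Stability of Localized Drift Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of the localized drift waves that accompany a supercritical parity-breaking bifurcation is determined analytically. In the minimal amplitude-phase equations all of them are unstable in an infinite system. Two mechanisms are proved to stabilize them, each with an explicit and asymptotically sharp threshold: an arbitrarily weak self-advection, which yields nonlinearly stable solitary waves, and the conservation of the phase on a long ring.
\end{abstract}
\maketitle

\section{Introduction}

A steady cellular pattern that loses its reflection symmetry starts to drift. Often the drift is confined to a domain that travels through the resting cells. Such domains are seen in directional solidification \cite{FlSi91}, in viscous fingering \cite{CuFo93}, and in Taylor vortex flow \cite{WiAl92}. They were first explained by a subcritical bifurcation \cite{CoGo89}. It was then found that the coupling to the local wavenumber produces them in the supercritical case as well \cite{RiPa92,CaCa92}.

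In Riecke's review \cite{Ri98} they are a central example of localization by gradient coupling without bistability. Their existence follows from a mechanical analogy, while the statement that they can be stable rests on simulations. To my knowledge no stability proof has been given since.

The equations are also a $2\times2$ viscous relaxation system with one conservation law. For such systems Barker, Johnson, Rodrigues, and Zumbrun \cite{BaJo11} proved that the solitary waves of the viscous Jin--Xin model are always unstable. For the St.~Venant equations they found numerically waves with stable point spectrum but unstable essential spectrum. They left open whether both parts of the spectrum can be stable. The waves obtained below show that in this class of systems they can.

The equations and the results are presented in sec.~\ref{s:waves}, and an instability criterion is derived in sec.~\ref{s:index}. The key step, in sec.~\ref{s:fronts}, shows that the two fronts bounding a domain are spectrally stable at any coupling strength. Stabilization by self-advection is treated in sec.~\ref{s:adv} and stabilization by phase conservation in sec.~\ref{s:ring}.

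\section{Localized Drift Waves}
\label{s:waves}

The real amplitude $A$ of the asymmetric mode and the wavenumber $q$ obey \cite{CoGo89,CoIo90,Ri98}
\begin{equation}
\partial_tA=(\lambda+\lambda_1q)A-A^3+d\,\partial_x^2A+b\,\partial_xq+g_0A\,\partial_xA,\qquad \partial_tq=\partial_xA, \label{e:orig}
\end{equation}
with $b,d>0$ and $\lambda_1\ne0$. The self-advection $g_0A\partial_xA$ is allowed by symmetry. The analysis in \cite{Ri98} has $g_0=0$. Put
\[
\nu^2=\frac{2\lambda_1^2}{9bd},\qquad A=-\frac{2\lambda_1}{3\sqrt b}\,u,\qquad \lambda+\lambda_1q=-3d\nu^2Q,
\]
and measure lengths in $1/\nu$ and times in $1/(\nu\sqrt b)$. Then
\begin{equation}
\eps(\partial_tu-\partial_xQ)=\partial_x^2u-3Qu-2u^3-gu\,\partial_xu,\qquad \partial_tQ=\partial_xu, \label{e:scaled}
\end{equation}
where $\eps=3b/(\sqrt{2d}\,|\lambda_1|)$ and $g={\rm sgn}(\lambda_1)\,g_0\sqrt{2/d}$.

A nonuniform traveling wave has velocity $v\ne0$, and by reflection one may take $v>0$. From now on $x$ is the comoving coordinate. The wave is $u=U(x)$, $Q=\mu/3-U/v$, with a constant $\mu$ and
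\begin{equation}
U''+\gamma U'-\mu U+\frac3vU^2-2U^3=0,\qquad \gamma=\eps\Big(v-\frac1v\Big)-gU. \label{e:prof}
\end{equation}
A {\em pulse} is an orbit homoclinic to $U=0$ with $\mu>0$, so that the surrounding pattern is below threshold. Its width $W$ is the length of the set where $U>1/2$. For $g=0$ and $v=\mu=1$ there are a trailing front $U=1/(1+e^{-x})$ and a leading front $U=1/(1+e^{x})$.

Let $h=e^x$ and $\|z\|_h^2=\int h|z|^2dx$. A wave is called {\em unstable} if it has a real positive eigenvalue. A pulse is called {\em nonlinearly stable} if every initial perturbation $z_0$ with small $\|z_0\|_{H^1}+\|z_0\|_h$ gives a global solution with two properties. Its $H^1$-distance from the pulse remains of the order of that norm, and it converges in $\|\cdot\|_h$ exponentially to a translate of the pulse.

The following is proved for every $\eps>0$ and every sufficiently small $\delta>0$.

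\medskip\noindent
{\bf (A)} {\em For $g=0$ every pulse is unstable.}

\medskip\noindent
{\bf (B)} {\em There are $g_*,W_*>0$ such that for $|g|<g_*$ pulses of every width $W\ge W_*$ exist. Every pulse with $|g|<g_*$ is}
\begin{equation}
\text{\em nonlinearly stable if }\ \tanh\frac{gW}4\ge\frac\eps3+\delta,\qquad
\text{\em unstable if }\ \tanh\frac{gW}4\le\frac\eps3-\delta. \label{e:crit}
\end{equation}

\noindent
{\bf (C)} {\em Let $g=0$ and consider a ring of length $\ell$. If $W$ and $\ell-W$ are large enough, there is a traveling wave with one domain of width $W$. Put}
\begin{equation}
\Lambda=\tfrac43(\ell+3W)\big(e^{-W}+e^{-(\ell-W)}\big). \label{e:Lam}
\end{equation}
{\em If $\Lambda\le1-\delta$, all its nonzero eigenvalues have negative real part. If $\Lambda\ge1+\delta$, it is unstable.}
\medskip

In particular, arbitrarily small $g>0$ produces stable solitary waves whenever $\eps<3$, i.e.\ $2d\lambda_1^2>b^2$.

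It suffices to prove (B) along sequences of pulses with $g\to0$, and (C) along sequences with $W,\ell-W\to\infty$. Subsequences may be taken freely, and $o(1)$ refers to these limits. The letters $c,C$ denote positive constants.

Consider first the possible shapes of a pulse. A negative minimum contradicts (\ref{e:prof}), so $U>0$. At the maximum $U_m$ one has $\mu-3U_m/v+2U_m^2\le0$, hence $U_m\le3/(2v)$ and $\mu\le9/(8v^2)$. All local maxima lie on the segment $U'=0$ between the two positive equilibria. The flow is transverse to this segment, so a planar homoclinic loop meets it only once. Multiplying (\ref{e:prof}) by $U'$ and integrating gives
\begin{equation}
\gamma=g(\bar U-U),\qquad \bar U=\int UU'^2dx\Big/\int U'^2dx. \label{e:fric}
\end{equation}
Thus $|\gamma|\le|g|U_m$ and $\eps|v^2-1|\le3|g|/2$.

Now let $g\to0$ and $\mu\to\mu_0$. If $\mu_0>0$, the unstable manifold of the origin converges on compact pieces to $U'^2=U^2(\mu_0-2U+U^2)$. The bound on $U_m$ excludes the unbounded branches of this curve, and with them $\mu_0>1$. Three cases remain.

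(i) If $0<\mu_0<1$, the pulse converges, with uniformly exponential tails, to a pulse of the equation with $g=0$.

(ii) If $\mu_0=0$, let $P=\max U'$. On the rising flank
\[
\tfrac12U'^2\le\tfrac12\mu U^2-\frac{U^3}{4v}+|g|U_m^2P .
\]
This gives $P\le\sqrt\mu\,U_m+2|g|U_m^2$ and then, at $U=U_m$, $U_m\le C\mu$. Hence $\mu^{-1}U(x/\sqrt\mu)$ converges in the same way to the homoclinic orbit of $U''=U-3U^2$.

(iii) If $\mu_0=1$, then $W\to\infty$. The flanks, placed at $x=0$ and $x=W$, converge to the two fronts. At a distance $N$ from the nearer flank, $(U,U')$ is within $Ce^{-cN}$ of the saddle $U=0$ or of the saddle $U=U_1\approx1$. Such pulses will be called {\em wide}.

Wide pulses do exist. For $(v,\mu,g)$ near $(1,1,0)$ and large $W$ there is an orbit that runs from $U=1/2$ past the saddle $U_1$ back to $U=1/2$ over the distance $W$. Its end points differ from the invariant manifolds of that saddle by $O(e^{-cW})$, as do their parameter derivatives \cite{De89}. The gaps between the manifolds of the two saddles have $(v,\mu)$-gradients that are nonzero multiples of the Melnikov integrals
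\[
\Big(\int(2\eps U'^2-3U^2U')dx,\ -\int UU'dx\Big)=\Big(\frac\eps3\mp1,\ \mp\frac12\Big),
\]
with the upper sign for the trailing front. Their determinant is $\eps/3\neq0$. The implicit function theorem gives a pulse for all small $g$ and all large $W$.

\section{A Stability Index}
\label{s:index}

Perturbations $e^{st}z(x)$, $z=(a,p)$, of $(u,Q)$ satisfy $sz={\cal A}z$, that is
\begin{equation}
\eps(sa-va'-p')=a''+c_1a'+c_2a+c_3p,\qquad sp-vp'=a', \label{e:lin}
\end{equation}
with $c_1=-gU$, $c_2=-\mu+3U/v-6U^2-gU'$, and $c_3=-3U$. For $s\ne0$ the phase perturbation $\psi=(a+vp)/s$ gives $p=\psi'$, $a=s\psi-v\psi'$, and the third-order equation
\begin{equation}
a''+(\gamma a)'-\Big(\mu-\frac{6U}v+6U^2\Big)a=s\Big(\eps a-\frac\eps v\psi'+\frac{3U}v\psi\Big). \label{e:third}
\end{equation}
Unless stated otherwise, $\sigma=\re s\ge0$.

{\em Uniform states.} A mode $e^{ikx}$ with $\Omega=s-ivk$ satisfies
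\[
\eps\Omega^2+(k^2+m)\Omega+\eps k^2+ikn=0 .
\]
Here $(m,n)=(\mu,0)$ for $U=0$, and $(m,n)=(4U_1^2,3U_1)$ for $U=U_1$ with $g=0$, $v=1$. In both cases $0\le n<m$. An imaginary $\Omega$ requires $\Omega=\pm ik$ and then $k=0$. For small $k\neq0$ one root is near $-m/\eps$, and the other has $\re\Omega\approx-\eps(1-n^2/m^2)k^2/m<0$. So all modes with $k\ne0$ decay.

For small $s$ the exponents of the modes $e^{rx}$ satisfy $\re r_1>0>\re r_3$ and
\begin{equation}
r_2=\frac{s}{v-n/m}+O(s^2). \label{e:r2}
\end{equation}
By continuity $\re r_3<0<\re r_{1,2}$ for all $s\ne0$ with $\sigma\ge0$.

For $U=0$ and $v=\mu=1$ one also has
\begin{equation}
\re\langle{\cal A}z,z\rangle_h=-\int h\Big[\tfrac12|a+p|^2+\tfrac1\eps\big(|a'|^2+\tfrac12|a|^2\big)\Big]dx. \label{e:diss}
\end{equation}
This form is negative definite and remains so for nearby $v,\mu$. Hence no exponent of the state $U=0$ has real part $-1/2$. Since $r_3(0)\approx-1$, this state has $\re r_3<-1/2$.

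{\em Large $s$.} Take an eigenfunction on the line or on a ring, and let $Y=\|a\|+\|a'\|+\|p\|$ in $L^2$. The second equation in (\ref{e:lin}) gives $\re\langle a',p\rangle=\sigma\|p\|^2\ge0$. Testing the first equation with $a$ yields $\|a'\|^2\le C\|a\|Y$ and $|s|\|a\|^2\le CY^2$. Testing it with $\psi$, where $\|\psi\|\le CY/|s|$, yields $\|p\|^2\le C\|a\|Y+CY^2/|s|$. Together these give $Y^2\le C|s|^{-1/2}Y^2$ for $|s|\geq1$. So there are no eigenvalues with $|s|\ge s_*$, where $s_*$ depends only on $\eps$ and on bounds for $v$, $1/v$, and the $c_j$.

{\em Evans function.} For a pulse or a front let $\psi_s$ be the solution of (\ref{e:third}) with $\psi_s\sim e^{r_3x}$ as $x\to+\infty$. Following \cite{PeWe92}, put
\[
D(s)=\lim_{x\to-\infty}e^{-r_3x}\psi_s(x),
\]
with $r_3$ taken on the respective side. The function $D$ is analytic wherever $r_3$ is simple and has strictly the smallest real part, which includes a neighborhood of $\sigma\ge0$. It is real for real $s$. Its zeros with $\sigma\ge0$, $s\neq0$, are exactly the eigenvalues there.

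For a pulse $D(s_*)>0$. Indeed, deform the $c_j$ linearly to their limits at infinity. Then $D(s_*)$ cannot vanish along the way, and at the end it equals 1.

At $s=0$ one has $\psi_0=\alpha(U-U_+)$, with $U_+=U(+\infty)$ and a constant $\alpha$. Hence $D(0)=0$. Differentiate (\ref{e:third}) in $s$ and multiply by $\rho U'$, where $\rho=\exp\int_0^x\gamma\,dx$. With $a_1=\partial_sa|_{s=0}$ this gives
\begin{equation}
\Big[\rho(U'a_1'-U''a_1)\Big]_{-\infty}^{\infty}=-\alpha vI,\qquad
I=\int\rho\Big[\eps\Big(1+\frac1{v^2}\Big)U'^2-\frac3{v^2}U(U-U_+)U'\Big]dx. \label{e:I}
\end{equation}
The bracket vanishes at $+\infty$. At $-\infty$ one has $e^{-r_3x}a_1\to-vr_3D'(0)$, $U'\propto e^{r_1x}$, and $\rho\propto e^{-(r_1+r_3)x}$. For a pulse $\alpha>0$ and the left side is a positive multiple of $D'(0)$. Therefore
\begin{equation}
{\rm sgn}\,D'(0)=-{\rm sgn}\,I , \label{e:sign}
\end{equation}
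and $I>0$ forces a zero in $(0,s_*)$. This is the stability index of \cite{PeWe92,GaZu98}, which was applied in the same way to the Jin--Xin model in \cite{BaJo11}.

For $g=0$, (\ref{e:fric}) gives $v=\rho=1$ and $I=2\eps\int U'^2dx>0$. This proves (A).

In cases (i) and (ii), $I$ and $\mu^{-5/2}I$ respectively have positive limits. These pulses are unstable and have $gW\to0$, in agreement with (\ref{e:crit}). For wide pulses split the integral at $W/2$. Dominated convergence gives
\[
I=\Big(\frac\eps3-1+o(1)\Big)+\rho(W)\Big(\frac\eps3+1+o(1)\Big).
\]
Since $\bar U\to1/2$, (\ref{e:fric}) shows that $\ln\rho(W)=-gW(\frac12+o(1))$. Whether or not $gW$ stays bounded,
\begin{equation}
\frac{I}{1+\rho(W)}=\frac\eps3-\tanh\frac{gW}4+o(1). \label{e:Iwide}
\end{equation}
This proves the instability in (B). The index says nothing about oscillatory instabilities. These will be excluded by means of the fronts.

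\section{Stability of Fronts}
\label{s:fronts}

Let $g=0$ and $v=\mu=1$, and write $y$ for the front profile. With $L=\partial_x^2-1+6y-6y^2$, (\ref{e:third}) becomes
\begin{equation}
{\cal P}\psi\equiv(L-2\eps s)(\psi'-s\psi)+s(3y-\eps s)\psi=0. \label{e:P}
\end{equation}
Here $-L\ge0$, because its kernel element $y'$ has no zeros. Denote the Evans functions of the trailing and the leading front by $D_t$ and $D_l$. For both fronts (\ref{e:I}) reduces to $D'(0)=I/2$, so
\begin{equation}
D_t'(0)=\frac{2\eps+3}{12},\qquad D_l'(0)=\frac{\eps+3}{6}. \label{e:Dfront}
\end{equation}
It is now shown that {\em for every $\eps>0$ the simple zero at the origin is the only zero of $D_t$ and of $D_l$ with $\sigma\ge0$.} Let $s\ne0$, and write $f_1\cdot f_2=\re(f_1\bar f_2)$. All boundary terms below vanish, because the solutions decay at both ends and $\re r_3<-1/2$ at the end where $y\to0$.

{\em Trailing front.} The operator ${\cal P}$ has Fredholm index zero. If $D_t(s)=0$, the transposed equation therefore has a decaying solution $\chi\ne0$,
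\[
f'+sf+s(3y-\eps s)\chi=0,\qquad f=(2\eps s-L)\chi .
\]
Multiply by $\bar f/y$, integrate, and take the real part. With $s^2=2\sigma s-|s|^2$ and $(1/y)''=(1-y)/y$ this gives
\begin{align*}
0={}&\sigma\int\Big[\frac{|\eps s\chi-L\chi|^2+|\eps s\chi|^2}{y}-3\chi\cdot L\chi\Big]dx+\int\frac{y'|f|^2}{2y^2}dx\\
&+\eps|s|^2\int\frac1y\Big[|\chi'|^2+\Big(\frac{1+y}2+6y^2\Big)|\chi|^2\Big]dx .
\end{align*}
Since $y'>0$, all three terms are nonnegative and the last is positive. This is a contradiction.

{\em Leading front.} Now $y'<0$, and a different argument is needed. Put $\theta=1-y$, so that $\theta'=-y'=y\theta$ and $h=\theta/y$. Introduce
\[
w=s\psi,\qquad \zeta=\psi'+\theta\psi,\qquad \eta=w-\zeta,\qquad G=\zeta'-\theta\zeta,\qquad f=2\eps w-G .
\]
All five vanish on the translation mode $\psi=y$, $s=0$. They satisfy
\begin{equation}
s\zeta=w'+\theta w,\qquad sG=w''-\theta(1-2y)w,\qquad L\psi'=\zeta''-\theta\zeta'+(2y-3y^2)\zeta. \label{e:rel}
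\end{equation}
With $K=-\partial_x^2+1-3y+6y^2$, (\ref{e:P}) can then be written in three ways,
\begin{align}
{\cal P}\psi&=L\psi'+Kw-2\eps w'+\eps sw \label{e:P1}\\
&=K\eta-\theta\zeta'+(\theta+3y^2)\zeta+\eps(s\eta-s\zeta+2\theta w) \label{e:P2}\\
&=sf-f'+(3y-4y^2)\zeta+(4y^2-\eps s)w. \label{e:P3}
\end{align}
Each form yields an identity $\sigma E_j+T_j=0$. Abbreviate $\Delta=|\zeta|^2-|\eta|^2=2\zeta\cdot w-|w|^2$.

Test (\ref{e:P1}) with $\theta\psi$. This multiplier is modeled on Martel's virial identity for KdV solitons \cite{Ma06}. From $L\theta=-\theta^2(1-4y)$ one finds
\[
\int\theta\psi\cdot L\psi'\,dx=\int\Big[\tfrac32\theta'|\psi'|^2-\tfrac12(L\theta)'|\psi|^2\Big]dx=\tfrac32\int y\theta|\zeta|^2dx .
\]
In the other terms use $(s\psi')\cdot\psi=2\sigma\psi'\cdot\psi+\sigma\theta|\psi|^2-\zeta\cdot w$, and add $\frac23\eps\sigma\int(\theta|\psi|^2)'dx=0$. The result is
\begin{align*}
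E_1&=\int\theta\Big[|\psi'+y\psi|^2+(1-2y+4y^2+2\eps\sigma)|\psi|^2+\tfrac23\eps|\psi-2\zeta|^2-\tfrac83\eps|\zeta|^2\Big]dx,\\
T_1&=\int\theta\,[B_1+\eps\Delta]\,dx,\qquad B_1=y\big(\tfrac12|\zeta|^2-\eta\cdot\zeta\big).
\end{align*}

Test (\ref{e:P2}) with $\theta\eta$, and use $(s\zeta)\cdot\eta=w'\cdot w+\theta|w|^2-\sigma|\zeta|^2$. This gives
\begin{align*}
E_2&=\eps\int\theta\big(|\eta|^2+|\zeta|^2\big)dx,\\
T_2&=\int\theta\Big[|\eta'|^2+\theta\eta'\cdot\zeta+\big(1-\tfrac52y+5y^2\big)|\eta|^2+(1+y+y^2)\eta\cdot\zeta+\eps\theta\Delta+\tfrac12\eps y|w|^2\Big]dx.
\end{align*}

Test (\ref{e:P3}) with $hf$. Use (\ref{e:rel}), $(sw)\cdot G=2\sigma w\cdot G-w\cdot(sG)$, and
\[
-\int y\theta\,w\cdot G\,dx=\int y\theta\big[(2y-1)\zeta\cdot w+\sigma|\zeta|^2\big]dx .
\]
This gives
\begin{align*}
E_3={}&\int h\big[|G-\eps w|^2+|\eps w|^2+4y^2|\zeta|^2\big]dx,\\
T_3={}&\int\theta\Big[\big(3-\tfrac72y\big)|\zeta|^2+4y(2y-1)\zeta\cdot w+\eps(3-4y)\Delta\Big]dx\\
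&+\int h\Big[\tfrac12|f|^2+\eps\big|w'+\tfrac12w\big|^2+\eps\big(\tfrac34+6y^2\big)|w|^2\Big]dx.
\end{align*}

Now put $\kappa=4/(1+4\eps)$ and
\[
E=(1+\kappa)E_1+4E_2+E_3,\qquad T=(1+\kappa)T_1+4T_2+T_3,
\]
so that $\sigma E+T=0$. Expanding $\int h|G+\zeta|^2dx\ge0$ gives $\int h|G|^2dx\ge2\int h\theta|\zeta|^2dx$. Also $|G-\eps w|^2+|\eps w|^2\ge|G|^2/2$ and $\eps\kappa\le1$. Hence
\[
E\ge\int h\big(\theta+4y^2-\tfrac83y\big)|\zeta|^2dx=\int h\big(1-\tfrac{11}3y+4y^2\big)|\zeta|^2dx\ge0 .
\]

In $T$ the terms with $\Delta$ add up to $\eps\kappa\theta\Delta$. The terms with $|w|^2$ add up to $\eps\theta(\frac3{4y}+8y)|w|^2\ge4\eps\theta|w|^2$. Drop the first two squares in the last line of $T_3$, subtract $\int\theta|2\eta'+\theta\zeta+(\frac32-y)\eta|^2dx$, and integrate the resulting term in $\eta\cdot\eta'$ by parts. This leaves
\[
T\ge\int\theta\big[B_0+\kappa B_1+\eps\kappa\Delta+4\eps|w|^2\big]dx
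\ge\int\theta\,\frac{(B_0+4B_1)+4\eps(B_0+\Delta+|w|^2)}{1+4\eps}\,dx,
\]
where
\[
B_0=(2-5y+7y^2)|\zeta|^2+(1+4y+10y^2)\,\eta\cdot\zeta+\big(\tfrac74-2y+15y^2\big)|\eta|^2 .
\]
The two forms in the numerator no longer contain $\eps$. Each has the shape $b_1|\zeta|^2+b_2\eta\cdot\zeta+b_3|\eta|^2$ with $b_3>0$. For $B_0+4B_1$,
\begin{align*}
4b_1b_3-b_2^2&=(2-3y+7y^2)(7-8y+60y^2)-(1+10y^2)^2\\
&=(13-37y+100y^2)+y^2(73-236y+320y^2).
\end{align*}
For $B_0+\Delta+|w|^2$, with $\hat y=2y-1$,
\begin{align*}
4b_1b_3-b_2^2&=(4-5y+7y^2)(7-8y+60y^2)-(3+4y+10y^2)^2\\
&=\tfrac14(9-10\hat y+9\hat y^2)+\tfrac14\hat y^2(70+102\hat y+80\hat y^2).
\end{align*}
The four quadratics in the second lines have no real zeros, so both forms are positive definite. Thus $\sigma E+T=0$ forces $\zeta=\eta=0$. Then $s\psi=0$, and $s$ is not an eigenvalue.

\section{Stabilization by Self-Advection}
\label{s:adv}

That a wide pulse inherits the eigenvalues of its fronts is familiar from reaction-diffusion systems \cite{Ni97,SaSc00}. Here it follows from a short argument.

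Write (\ref{e:third}) as a first-order system with propagator $\Phi(x_1,x_2)$ from $x_2$ to $x_1$. Let $x_1<x_2$ lie in the same nearly uniform region, at least a distance $N$ from the fronts. By Gronwall's inequality, $e^{r_3(x_2-x_1)}\Phi(x_1,x_2)$ is bounded and differs by $O(e^{-cN})$ from its constant-coefficient counterpart. The latter tends to the rank-one eigenprojection of $r_3$ as $x_2-x_1\to\infty$. Within the distance $N$ of a front, $\Phi$ converges to the propagator of that front.

Multiply the pieces, pass to the limit along the sequence, and then let $N\to\infty$. Each front contributes its Evans function, so
\begin{equation}
e^{(r_3^{(1)}-r_3^{(0)})W}D(s)\to D_t(s)D_l(s) \label{e:glue}
\end{equation}
uniformly near the half disk $\sigma\ge0$, $|s|\le s_*$. The superscripts refer to the states $U=0$ and $U=U_1$.

By sec.~\ref{s:fronts} and Hurwitz's theorem, $D$ has exactly two zeros in a thin neighborhood of the half disk. One is $s=0$, so the other is real. Under the stability condition in (\ref{e:crit}), (\ref{e:sign}) and (\ref{e:Iwide}) give $D'(0)>0$. Since also $D(s_*)>0$, the second zero is negative. Apart from $s=0$, the whole $L^2$-spectrum of the pulse therefore lies in $\re s<0$.

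For nonlinear stability fix such a pulse. The argument combines a weighted and an unweighted norm, as in \cite{PeWe94}. Put $J=\|z\|_h+\|a'\|_h$. From (\ref{e:diss}),
\begin{equation}
\re\langle{\cal A}z,z\rangle_h\le-cJ^2+C\|a\|_h^2. \label{e:gard}
\end{equation}
If $(s-{\cal A})z=f$, this gives $J\le C(\|a\|_h+\|f\|_h)$. Testing the equation for $a$ with $a$ gives $|s|\|a\|_h^2\le C(J+\|f\|_h)^2$. Hence $\|z\|_h\le C\|f\|_h$ for large $|s|$ with $\sigma\geq0$.

Since $\re r_3<-1/2<\re r_{1,2}$, the operator $s-{\cal A}$ has index zero in the weighted space for all $\sigma\ge0$. Its only spectral point there is $s=0$. The kernel is spanned by $Z'$, where $Z=(U,\mu/3-U/v)$. A generalized eigenfunction would satisfy (\ref{e:I}) with vanishing left side, which is impossible since $I\ne0$. Let $\Pi$ be the spectral projection onto $Z'$.

By (\ref{e:gard}) and the Lumer--Phillips theorem, ${\cal A}$ generates a semigroup. In a Hilbert space a semigroup decays exponentially if its resolvent is uniformly bounded on $\re s\ge0$ \cite{Pr84}. So $e^{t{\cal A}}$ decays exponentially on $\ker\Pi$.

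Write the solution as $Z(x-\xi(t))+z(x,t)$ with $\Pi z=0$, and let $\vartheta=|\xi|+\|z\|_{H^1}$. Local solutions exist by the usual contraction argument and continue as long as the norms stay bounded. While $\vartheta$ is small,
\[
\partial_tz={\cal A}z+\dot\xi Z'(x-\xi)+({\cal N},0),\qquad \|{\cal N}\|_h\le C\vartheta J,
\]
where ${\cal N}$ contains the nonlinear terms and the shift of the coefficients. Applying $\Pi$ gives $|\dot\xi|\le C\vartheta J$. For large $C_0$ the functional
\[
V=\|z\|_h^2+C_0\int_0^\infty\|e^{t'{\cal A}}z\|_h^2\,dt'
\]
is equivalent to $\|z\|_h^2$ and, by (\ref{e:gard}), satisfies $\dot V\le-cJ^2$. Thus $V$ decays exponentially, and $\int e^{c't}J^2dt\le CV(0)$ for some $c'>0$. In particular $\int J\,dt\le C\|z(0)\|_h$.

Finally consider the unweighted norm. Apart from the $\dot\xi$ term, the equation for $a$ differs from its linearization about $U=0$ by terms whose $L^2$-norm is at most $CJ+C\vartheta\|a\|_{H^1}$. This holds because $|U|+|U'|\le Ce^{x/2}$ and every nonlinear term contains a factor $a$. The first-order terms of that linearization are skew-symmetric, so
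\[
\frac d{dt}\|z\|_{H^1}^2\le-c\|a\|_{H^2}^2+CJ^2+CJ\|z\|_{H^1}.
\]
Hence $\vartheta$ remains of the order of the initial norm. The solution is global and $\xi$ converges exponentially. This completes the proof of (B).

The mechanism has a simple heuristic reading. For $g>0$ the trailing front has the longer tail inside the domain, so the attraction acts mainly on the leading front and slows it down. This changes the wavenumber that the leading front leaves behind, which in turn slows the trailing front. The Melnikov integrals of sec.~\ref{s:waves} give the ratio $9/(2\eps+3)$ for the two changes in velocity. For $\eps<3$ it exceeds one, and the attraction becomes an effective repulsion.

\section{Stabilization by Phase Conservation}
\label{s:ring}

On a ring the domain runs into its own wake. The relaxation of the wavenumber through repeated passages was described in \cite{CoGo89}. Spectra of long-period waves in systems with conservation laws were studied in \cite{OhZu03,YaZu18}. To decide stability, the eigenvalues of size $1/\ell$ have to be resolved.

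Let $g=0$, $v=1$, and $X=\ell-W$. The profile conserves $H=\frac12U'^2-\frac12\mu U^2+U^3-\frac12U^4$. The saddles have the energies $H_0=0$ and $H_1\approx(1-\mu)/2$, and the exponents $\pm\nu_j$ with $\nu_j=1+O(\mu-1)$. The standard logarithmic law for the passage near a saddle, matched to the front tails $e^{-|x|}$, reads
\begin{equation}
H_0-H\simeq2e^{-\nu_0X},\qquad H_1-H\simeq2e^{-\nu_1W},\qquad \partial_H\ell\simeq\tfrac12\big(e^{\nu_0X}+e^{\nu_1W}\big). \label{e:pass}
\end{equation}
Here $\simeq$ means equality up to a factor $1+o(1)$, and $\ell(H,\mu)$ is the period. The differences $H_0-H$ and $H_1-H$ are local coordinates in the $(H,\mu)$-plane. All large $X$ and $W$ therefore occur, and $\mu-1$ is exponentially small in $\min(X,W)$.

Let $M(s)$ be the monodromy matrix of (\ref{e:third}), and put $\Theta_j=r_j^{(0)}X+r_j^{(1)}W$. Then $\det M=e^{s\ell}=e^{\Theta_1+\Theta_2+\Theta_3}$. The nonzero eigenvalues are the nonzero roots of
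\[
F=-e^{\Theta_3}\det(1-M^{-1})=F_+-e^{-\Theta_2}F_-,
\]
where
\[
F_+=e^{\Theta_3}(\tr M^{-1}-1),\qquad F_-=e^{-\Theta_1}(\tr M-1).
\]
At $s=0$ both $\psi=1$ and $\psi=U$ are periodic, so $F(0)=F'(0)=0$. Moreover $F_\pm(0)=2e^{-\Theta_1(0)}$, with $\Theta_1(0)\simeq\ell$.

The argument for (\ref{e:glue}) gives $F_+\to D_tD_l$. On compact subsets of $\sigma\ge0$ that avoid the origin, $\re r_1$ and $\re r_2$ are bounded below by a positive constant. There $e^{-\Theta_1-\Theta_2}M\to0$ and $F\to D_tD_l\ne0$. All roots with $\sigma\ge0$ therefore tend to the origin.

Near the origin $r_1$ is simple and dominant. The same argument in the forward direction gives $F_-\to\tilde D_t\tilde D_l$. Here $\tilde D$ is the coefficient of $e^{r_1x}$ at $+\infty$ in the solution that behaves like $e^{r_1x}$ at $-\infty$. Equation (\ref{e:I}), with $U_+$ replaced by $U(-\infty)$, gives $\tilde D_t'(0)=(\eps-3)/6$ and $\tilde D_l'(0)=(2\eps-3)/12$. With (\ref{e:Dfront}), the limits of $F_\pm$ are $\beta_\pm s^2+O(s^3)$, where
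\[
\beta_\pm=\frac{(\eps\pm3)(2\eps\pm3)}{72},\qquad \beta_+-\beta_-=\frac\eps4,\qquad |\beta_-|<\beta_+ .
\]

The small quantity $F_-'(0)$ is needed as well. The trace of $M$ may be computed in the variables $(a,a',w)$, in which
\[
a''=(\mu-6U+6U^2)a+3Uw+\eps s(2a-w),\qquad w'=s(w-a).
\]
At $s=0$ this is the variation of (\ref{e:prof}) with $d\mu=3w$. Hence
\[
a(x+\ell)=a(x)-U'(x)\big(\partial_H\ell\,dH+\partial_\mu\ell\,d\mu\big),\qquad dH=U'a'-U''a-\tfrac12U^2d\mu .
\]
This determines the required entries of the monodromy matrix $M^x$ based at $x$, and
\[
\partial_s\tr M\big|_{s=0}=\int_0^\ell\big(2\eps M^x_{12}-\eps M^x_{32}-M^x_{13}+M^x_{33}\big)dx=\ell-2\eps\,\partial_H\ell\int_0^\ell U'^2dx .
\]
With (\ref{e:pass}) and $\int U'^2dx\to1/3$ one obtains
\begin{equation}
F_-'(0)\simeq-\frac\eps3\big(e^{-W}+e^{-X}\big)=-\frac{\eps\Lambda}{4(\ell+3W)}. \label{e:Fm}
\end{equation}

Write $F_\pm=F_\pm(0)+sF_\pm'(0)+s^2R_\pm(s)$. Since $F(0)=F'(0)=0$,
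\[
\frac F{s^2}=R_+-e^{-\Theta_2}R_-+F_-'(0)\frac{1-e^{-\Theta_2}}s+F_-(0)\frac{1-s\Theta_2'(0)-e^{-\Theta_2}}{s^2}.
\]
For $\sigma\ge0$ one has $\re\Theta_2\ge0$, so by Taylor's theorem the last term is $O(\ell^2e^{-\ell/2})$. Let $s\to0$ along the sequence. By (\ref{e:r2}), $\tau\equiv\Theta_2(s)\simeq(\ell+3W)s$, and so
\begin{equation}
\frac F{s^2}=\beta_+-\beta_-e^{-\tau}-\frac\eps4\Lambda\,(1+o(1))\frac{1-e^{-\tau}}\tau+o(1). \label{e:delay}
\end{equation}

If $\Lambda\ge1+\delta$, this is negative at $s=0$. At a fixed small $s>0$, however, $F\to D_tD_l>0$. So there is a positive eigenvalue.

If $\Lambda\le1-\delta$, suppose that $F/s^2$ has a root with $\sigma\ge0$ along a sequence. Since $|\beta_-|<\beta_+$, the values of $\tau$ stay bounded. In the limit (\ref{e:delay}), without its error terms, has a root with $\re\tau\ge0$ for some $\Lambda<1$. This root cannot have $e^{-\tau}=1$. Dividing by $\frac\eps4(1-e^{-\tau})$ gives
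\[
0=\frac{2\eps^2+9}{18\eps}+\frac12\coth\frac\tau2-\frac\Lambda\tau
=\frac{2\eps^2+9}{18\eps}+\frac{1-\Lambda}\tau+\sum_{j\ge1}\Big(\frac1{\tau-2\pi ij}+\frac1{\tau+2\pi ij}\Big).
\]
The right side has positive real part. This contradiction proves (C).

The stable range thus begins at $W\approx\ln(4\ell/3)$, independently of $\eps$. The conserved mean of $3Q$ is $1-3W/\ell+o(1)$. Stable domains that fill a fixed fraction less than one third of the ring therefore occur below the threshold of the uniform pattern.

\section{Conclusion}

In the minimal equations, coupling to the wavenumber creates localized drift waves at a supercritical bifurcation but never stabilizes them in an infinite system. Stability is restored by phase conservation on a ring, or by a weak self-advection if $2d\lambda_1^2>b^2$. In both cases the threshold is explicit and no oscillatory instability precedes it.

The results have limits. The criterion (\ref{e:crit}) is proved for small $g$, and the stable pulses occupy an exponentially narrow range of background wavenumbers. On the ring the stability shown is spectral. For $2d\lambda_1^2>b^2$ the amplitude need not be small, and (\ref{e:orig}) is then a model rather than a controlled expansion. It remains open whether identities like those of sec.~\ref{s:fronts} exist for strong self-advection, and for the localized oscillations at a secondary Hopf bifurcation reviewed in \cite{Ri98}.

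\end{document}
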